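\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,times}
\usepackage[parfill]{parskip}
\usepackage[margin=2.54cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\space}{\hspace{1mm}$\blacksquare$}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Nmo}{N_{\mathrm{mo}}}
\setlist{itemsep=-0.1em}
\title{Distant Faces with 3-Lists on Embeddings:\\ A Shorter Proof of the Short-Inseparable Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
Nevin extended Thomassen's 5-choosability theorem to embeddings of large face-width in which arbitrarily many far-apart faces have lists of size three. His central step, the theorem that all mosaics are colorable, deals with triangulated embeddings having no separating cycle of length at most four. We give a shorter proof of that theorem, with its original constants. The only coloring results we assume are Thomassen's theorem and the theorem of Postle and Thomas on two lists of size two. The proof allows more general precolored faces, and it lowers the dependence on the genus $g$ from $6^g$ to $5^g$.

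\section{Background}

Graphs are finite and simple, and surfaces are compact, connected and without boundary. The genus of a nonorientable surface is its number of crosscaps. A \emph{list-assignment} $L$ gives each vertex $v$ a set $L(v)$ of colors. An \emph{$L$-coloring}, or just a \emph{coloring}, is a proper coloring from these lists. We use the following results of Thomassen \cite{T94} and of Postle and Thomas \cite{PT1}.

\begin{theorem}\label{Tho}
Let $G$ be a plane graph with lists of size at least five off the outer face. Suppose that the lists on the outer face have size at least three, except at one vertex, or two adjacent vertices, which can be colored. Then $G$ is colorable.
\end{theorem}

\begin{theorem}\label{Two}
Let $G$ be a plane graph with lists of size at least five off the outer face. Suppose that the lists on the outer face have size at least three, except for at most two lists of size two. Then $G$ is colorable.
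\end{theorem}

The \emph{edge-width} $\mathrm{ew}(G)$ of an embedding is the least length of a noncontractible cycle. The \emph{face-width} $\mathrm{fw}(G)$ is the least number of points in which a noncontractible closed curve meets $G$. Both are infinite on the sphere. We call $G$ \emph{short-inseparable} if $\mathrm{ew}(G)>4$ and no cycle of length at most four has vertices on both sides. Under a partial coloring, a vertex \emph{keeps} $j$ colors if at least $j$ colors of its list are absent from its neighbors.

\begin{defn}[\cite{N2}]\label{MosaicDef}
Fix $\Nmo\geq 200$ and $\beta=100\Nmo^2$. A \emph{mosaic} consists of a short-inseparable embedding $G$ on a surface of genus $g$, a list-assignment, a family $\mathcal C$ of face boundaries with a distinguished member $C_*$, and a connected subgraph $P_C$ of each $C\in\mathcal C$, subject to the following.
\begin{enumerate}[label=M\arabic*)]
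\item Lists have size at least five outside $\bigcup\mathcal C$ and at least three on each $C-P_C$. Each $G[V(P_C)]$ is colorable, and vertices of $P_C$ at distance at most two in $G$ have the same distance in $P_C$. For each face boundary $H\notin\mathcal C$, the graph $G[V(H)]$ is chordal.
\item If $V(P_C)\neq V(C)$, then $P_C$ is a path with at most $2\Nmo/3$ edges, no chord of $C$ ends at an internal vertex of $P_C$, and under every coloring of $P_C$ each vertex outside $C$ keeps three colors. Here we put $w(C)=V(C-P_C)$ and $\mathrm{Rk}(C)=2\Nmo^2$.
\item If $V(P_C)=V(C)$, then $P_C$ has at most $\Nmo$ edges, and under every coloring of $P_C$ each vertex outside $C$ keeps three colors, except possibly one fixed vertex, which keeps two. Here we put $w(C)=V(C)$ and $\mathrm{Rk}(C)=\Nmo|E(C)|$.
\item For distinct $C,C'\in\mathcal C$, the quantity $d(w(C),w(C'))-\mathrm{Rk}(C)-\mathrm{Rk}(C')$ is at least $2.9\beta\cdot 6^{g-1}$ if $C_*\in\{C,C'\}$, and at least $2\beta\cdot 6^g$ otherwise.
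\item $\mathrm{fw}(G)\geq 2.1\beta\cdot 6^{g-1}$ and $\mathrm{ew}(G)\geq 2.1\beta\cdot 6^g$.
\end{enumerate}
\end{defn}

Our purpose is to reprove the main result of \cite{N2}.

\begin{theorem}[Nevin]\label{Mosaic}
All mosaics are colorable.
\end{theorem}

The proof in \cite{N2} is a long analysis of a minimal counterexample. It also depends on the face-connection theorems of \cite{N1} and on results about precolored paths (see \cite{NP}). The third paper of the sequence \cite{N3} passes to arbitrary embeddings, and we do not revisit that step. In the plane, the theorem on many distant faces is due to Postle and Thomas \cite{PTM} and to Nevin \cite{NT}. The proof in \cite{PTM} rests on a long series of structural theorems. Distant precolored vertices were treated earlier in \cite{DLMP,PTH}.

We write $B_r(X)$ for the set of vertices within distance $r$ of $X$, and $|P|$ for the length of a path or cycle $P$. A \emph{$j$-chord} of a subgraph is a path of length $j$ meeting it only in its ends. For a cycle $Z$ in the plane, $\Int(Z)$ and $\Ext(Z)$ are the subgraphs in the two closed regions it bounds. Whenever we count colors at a vertex, we first cut its list down to the size guaranteed for it, three or five. We constantly use the fact that every triangle of a short-inseparable embedding has an empty side.

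\section{The Structure and Main Result of this Paper}

\begin{defn}
A \emph{ringed triangulation} is a short-inseparable embedding $G$ with a list-assignment and some faces designated as \emph{holes}, such that all other faces are triangles. The boundaries of the holes are called \emph{rings}, and all vertices off the rings have lists of size at least five.

A ring $C$ is \emph{free} if all its lists have size at least three. It is \emph{rooted} if this holds except at one precolored vertex or edge of $C$, the \emph{root}. It is \emph{$k$-tame} if it has a connected, possibly empty, subgraph $P$ with at most $k$ edges such that
\begin{enumerate}[label=T\arabic*)]
\item the lists on $C-P$ have size at least three; and
\item $G[X]$ is colorable whenever $X\supseteq V(P)$ avoids the other rings and $G[X]$ can be drawn in the plane with $X\cap V(C)$ on one face.
\end{enumerate}
\end{defn}

Rooted rings are tame by Theorem \ref{Tho}. We deduce Theorem \ref{Mosaic} from the following.

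\begin{theorem}\label{Main}
Let $k\geq 10^5$, and let $G$ be a ringed triangulation of a surface of genus $g$ whose rings are $k$-tame. If the face-width and the distances between rings are all at least $10k\cdot 5^g$, then $G$ is colorable.
\end{theorem}

As in \cite{N2}, we make two rings free and then join them along a shortest path. Three changes shorten the argument.
\begin{itemize}
\item Section \ref{SecSec} shows that a coloring of a short part of a ring extends as soon as it extends with the other rings deleted. This replaces the analysis of short chords and separating cycles in a minimal counterexample.
\item We do not insist that all lists have size three after two rings are joined. One list of size two may appear at each end of the path, and Theorem \ref{Two} absorbs both. Sections \ref{RootSec} and \ref{BridgeSec} prepare a ring for this.
\item In Sections \ref{PlaneSec} and \ref{LastSec} we steer Thomassen's reduction along a chosen curve. This lets us join just two rings at a time and treat the genus separately.
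\end{itemize}

Several ingredients are borrowed. Peaks, the coloring of a ring at selected vertices only, and the idea of closing such a coloring by coloring one peak come from \cite{N1,N2}. Lemma \ref{Pocket} is a version, allowing distant rings, of Thomassen's description of the obstructions for a precolored path on three vertices \cite{T07}. Splitting along chords and 2-chords follows \cite{DLMP,PT2}. Shortest paths are colored so that their neighbors keep three colors in \cite{AHL,DLMP,N1}, and Lemma \ref{Bridge} is a variant of those arguments. Matching up lists as in Observation \ref{Match} is the viewpoint of correspondence coloring \cite{DP}. For standard facts on embeddings see \cite{MT}.

We end this section with some simple tools.

\begin{lemma}\label{Tame}
Let $\mathrm{fw}(G)\geq 3$, and let $P$ be a precolored connected subgraph of a ring $C$ satisfying T1). Then T2) holds in each of the following cases.
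\begin{enumerate}[label=\alph*)]
\item $P$ is a path, no chord of $C$ ends at an internal vertex of $P$, and every vertex off the rings keeps three colors.
\item $V(P)=V(C)$, and every vertex off the rings keeps three colors, except possibly one which keeps two.
\end{enumerate}
\end{lemma}

\begin{proof}
For b), delete $C$ and use Theorem \ref{Tho}. For a), split $G$ along the chords and cut vertices of $C$, each of which separates $G$. The parts containing edges of $P$ meet only in $P$. Deleting $P$ from such a part leaves at most two lists of size two, or a single list of size one, so Theorem \ref{Two} or \ref{Tho} colors its intersection with $X$. The other parts follow one at a time by Theorem \ref{Tho}.
\end{proof}

\begin{obs}\label{Match}
If $X,Y,M$ are finite sets of equal size, there is a bijection $\pi:X\to Y$ with $|\{\alpha,\pi(\alpha)\}\cap M|\leq 1$ for all $\alpha\in X$.
\end{obs}

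Indeed, compose bijections $X\to M\to Y$, each fixing the common elements.

\begin{obs}\label{Split}
Let $b$ be a vertex of a cycle $Z$ closest to a set $X$, and let $a,c$ be its neighbors on $Z$. Consider a chord of $Z$, or a 2-chord whose ends are nonconsecutive and are not $a$ and $c$. Each of the two new cycles $Z'$ satisfies $|Z'|+d(Z',X)\leq|Z|+d(Z,X)$. The inequality is strict for a chord other than $ac$.
\end{obs}

This is clear if $b\in V(Z')$. Otherwise $Z'$ omits $i$ edges on one side of $b$ and $j$ on the other, and its distance from $X$ grows by at most $\min(i,j)$.

Suppose a rooted ring is a chordless cycle, with a root edge, and $v$ is next to the root on it. To \emph{peel} $v$, choose two colors of $L(v)$ not used on that root neighbor, remove them from the neighbors of $v$ off the ring, and delete $v$. This is Thomassen's reduction \cite{T94}. The new ring is rooted, and every coloring of the new graph extends to $v$.

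To \emph{cap} an induced cycle $Y$ of length at least five, replace one side of it as follows. Add a new vertex adjacent to the ends of each edge of $Y$, join these vertices in a cycle, and join that cycle to a further vertex $t$. This creates no separating cycle of length at most four. We find cycles to cap from the fact that, in a triangulated sphere, a minimal set separating two connected subgraphs induces a cycle.

\section{Sectors and Pockets}\label{SecSec}

In this section and the next, $G$ is a ringed triangulation of the plane with outer ring $C$. For a subgraph $H$, we obtain $H^\circ$ by deleting the vertices of all rings other than $C$.

\begin{defn}
The ring $C$ is \emph{$\rho$-safe} if no other ring meets $B_\rho(C)$ and, for every cycle $D$ in $B_\rho(C)$, the graph $\Int(D)$ is colorable from all lists that are rooted on $D$ and agree with $L$ inside $D$.

A \emph{sector} is a graph $R=\Int(P\cup A)$, where the paths $P$ (the \emph{arch}) and $A$ (the \emph{base}) form a cycle. Its lists agree with $L$ inside the cycle, have size at least three at internal vertices of $A$, and are arbitrary on $P$.
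\end{defn}

Safety will be supplied by induction. It lets us color any rooted graph obtained by enlarging the outer hole within $B_\rho(C)$, one block at a time. The main result of this section is the following.

\begin{prop}\label{Sector}
Let $C$ be $\rho$-safe, and let $R$ be a sector with $|P|\leq k$ and $V(A)\subseteq B_s(C)$, where $k\geq3$ and $s+2k+100\leq\rho$. If $\psi$ is a coloring of $R^\circ$, then its restriction to $P$ extends to $R$.
\end{prop}

We first treat the analogous question for a cycle.

\begin{lemma}\label{Cycle}
Let $C$ be $\rho$-safe and let $Z$ be a cycle with $|Z|+d(Z,C)<\rho$. If $\psi$ is a coloring of $\Int(Z)^\circ$, then its restriction to $Z$ extends to $\Int(Z)$.
\end{lemma}

\begin{proof}
If a path as in Observation \ref{Split}, with $X=V(C)$, lies inside $Z$, color it by $\psi$ and apply induction to both sides. Otherwise at most one vertex inside $Z$ has three or more neighbors on $Z$, and it keeps a color. Indeed, for $|Z|\geq5$ its neighbors on $Z$ are exactly $a,b,c$, and for $|Z|\leq 4$ it is the only vertex inside. Delete $Z$ and use safety.
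\end{proof}

A \emph{pocket} is a sector $H$ with arch $xwy$ whose base is induced in $H$. A triple $(\alpha,\gamma,\beta)$ with $\gamma\neq\alpha,\beta$ is \emph{bad} if this coloring of $xwy$ does not extend to $H$. Our pockets with a base of length one are faces, and there the bad triples are those with $\alpha=\beta$. The next lemma uses Proposition \ref{Sector} only for sectors contained in $H$, so the two can be proved by a joint induction.

\begin{lemma}\label{Pocket}
Let $H$ be a pocket satisfying the hypotheses of Proposition \ref{Sector}, with a base of length at least two. There is a set $M$ of at most three colors, containing the middle color of every bad triple, such that one of the following holds.
\begin{enumerate}[label=\roman*)]
\item Every bad triple has $\alpha=\beta\in M$.
\item Every bad triple has $\{\alpha,\gamma,\beta\}=M$, and $|M|=3$.
\item All bad triples have the same pair $(\alpha,\beta)$, and $|M|\leq2$.
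\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $H$. First suppose that no chord ends at $w$. We claim there is at most one bad triple. If no vertex is adjacent to all of $x,w,y$, there is none, by Lemma \ref{Tame} and Proposition \ref{Sector}. If $z$ is such a vertex, then $H-w$ is a pocket with arch $xzy$. A triple $(\alpha,\gamma,\beta)$ is bad only if $(\alpha,\delta,\beta)$ is bad for $H-w$ for every $\delta\in L(z)\setminus\{\alpha,\gamma,\beta\}$. This is impossible in types i) and ii), and in type iii) it determines $\alpha,\beta$ and $\gamma$.

In general, let $x=v_0,\dots,v_m=y$ be the neighbors of $w$ along the base. They divide $H$ into pieces, each a triangle or a pocket of the kind just treated. Once the color of $w$ is fixed, the pairs forbidden by any one piece form a matching.

Take a bad triple $(\alpha,\gamma,\beta)$ and color the pieces in order. If two colors could be reached at some $v_i$, then every color other than $\gamma$ could be reached at each later one. So for $0<i<m$, the list of $v_i$ consists of $\gamma$, a forced color $\lambda_i$, and a color forbidden by the $i$th piece. If some piece is not a triangle, its bad triple determines all these colors, so $H$ has only one bad triple. Otherwise $L(v_i)=\{\gamma,\lambda_{i-1},\lambda_i\}$, where $\lambda_0=\alpha$, and $\beta=\lambda_{m-1}$.

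If these lists are all the same set $M$, the $\lambda_i$ alternate, and we have i) or ii) according to the parity of $m$. If $L(v_i)\neq L(v_{i+1})$, their intersection is $\{\gamma,\lambda_i\}$. Hence there are at most two choices for $\gamma$, each giving at most one bad triple. Suppose both occur. Then the $\lambda_i$ are alternately the other choice and a color independent of the choice. We get i), ii) or iii) according as both, one or neither of $\alpha,\beta$ is of the first kind.
\end{proof}

Call a pocket of type ii) \emph{tight}, and any other pocket \emph{loose}. For a tight pocket, a pair $(\alpha,\beta)$ is \emph{good} unless it consists of two distinct colors of $M$. For a loose pocket, it is \emph{good} if it occurs in no bad triple. A good pair extends to the pocket whatever the color of $w$. In a loose pocket, the pairs that are not good form a matching.

Suppose $x$ and $y$ have 3-lists. For $\alpha\in L(x)$, put $n(\alpha)=4$ if $\alpha\in L(y)$ and $(\alpha,\alpha)$ is good, and otherwise let $n(\alpha)$ be the number of good partners of $\alpha$ in $L(y)$. Then:
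\begin{enumerate}[label=G\arabic*)]
\item the good pairs contain a perfect matching between $L(x)$ and $L(y)$; and
\item either all three values $n(\alpha)$ are at least two, or one equals one and the other two are at least three.
\end{enumerate}
Both are clear for loose pockets. For a tight pocket, G1) is Observation \ref{Match}. For G2), note that $n(\alpha)=|M\setminus L(y)|$ if $\alpha\in M\setminus L(y)$, and $n(\alpha)\geq3$ otherwise.

Now let $R$ be a sector, not a triangle, in which no chord has an end on $A$. Each vertex inside $R$ with at least two neighbors on $A$ spans a pocket, whose base runs from the first to the last of them. The vertices $w_1,\dots,w_n$ spanning maximal pockets are the \emph{peaks}. Their bases partition the edges of $A$, and the ends $h_0,\dots,h_n$ of these bases are the \emph{hinges}. Any other vertex of $R-A$ outside the pockets has at most one neighbor on $A$. To \emph{sweep} a run of hinges is to color them so that consecutive pairs are good. A peak is \emph{isolated} if it is adjacent to no vertex of $P$ and to no peak except its predecessor and successor.

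\begin{lemma}\label{Close}
Suppose $R$ has two isolated peaks. Then any colors on $h_0,h_n$ extend to some of the hinges and at most one of these two peaks so that the following holds. The other peaks and the vertices of $R-P$ outside the pockets each lose at most two colors, and every coloring of them extends to the pockets.
\end{lemma}

\begin{proof}
If two pockets are loose, sweep from both ends up to them. By G1), the hinges between them have three sweeps that differ at every hinge. Each loose pocket excludes at most one of these, so we can sweep all of $A$.

So we may assume an isolated peak $w$ is tight, with set $M$ and hinges $h,h'$. Sweep from both ends, stopping just before $h$ and $h'$. We may assume that all colors continuing the sweeps to $h$ or $h'$ lie in $M$, as otherwise we can sweep all of $A$. Give $w$ a color $\gamma\notin M$. Its pocket then imposes no further condition.

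Let $u$ be the peak preceding $w$, and let $\alpha$ be the color of its other hinge. If $uw\notin E(G)$, continue the sweep to $h$. Otherwise $uhw$ is a face, and we leave $h$ uncolored, so that $u$ loses only $\alpha$ and $\gamma$. Suppose $u$ later gets color $\delta$. If $\alpha$ has a good partner in $L(h)$ other than $\delta$, use it on $h$. If not, the pocket of $u$ is tight, and $(\alpha,\delta)$ is a good pair of distinct colors. They do not both lie in the set $M$ of that pocket, so any color other than $\gamma,\delta$ works for $h$. Treat $h'$ in the same way.
\end{proof}

\begin{lemma}\label{Dich}
Either $R$ has two isolated peaks at distance at least five from $P$, or $R$ can be divided into regions of two kinds: sectors with an arch of length at most three and a base in $A$, and interiors of cycles of length at most $|P|+31$ meeting $B_1(A)$.
\end{lemma}

\begin{proof}
Call an edge between nonconsecutive peaks a \emph{leap}. Obtain a path $O$ from $h_0w_1h_1\cdots w_nh_n$ by replacing the portion under each maximal leap with that leap. Let $R'$ be the part of $R$ between $P$ and $O$. The rest of $R$ consists of sectors of the first kind. If every vertex of $O$ is within distance $15$ of $P$ in $R'$, then a forest of shortest paths from $O$ to $P$ cuts $R'$ into regions of the second kind, each containing one edge of $O$ outside the forest.

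Otherwise, three consecutive peaks $u_1,u_2,u_3$ of $O$ have distance at least $13$ from $P$ in $R'$. Their distance in $R$ is at least seven, since rerouting a path along $O$ at most doubles its length. If $u_1$ meets no leap, it is isolated. If it meets a leap, take an innermost leap at or under that one. A peak under it is isolated, and is separated from $P$ by vertices within distance two of $u_1$. Either way we find a suitable peak before $u_2$. Likewise $u_3$ gives one after $u_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Sector}]
We induct on $k$, and then on the number of faces of $R$. Let $P=r_0\cdots r_p$. By safety we may assume $p\geq2$. We may also assume that $R$ is not a triangle and that $A$ is induced, since the part behind a chord of $A$ can be colored last.

Call a path in $R$ \emph{splitting} if it is a chord ending at an internal vertex of $P$, a 2-chord joining nonconsecutive vertices of $P$, or a 2-chord joining $A$ to some $r_i$ with $2\leq i\leq p-2$. Such a path divides $R$ in two, and each part is a sector with an arch of length at most $p$ or is bounded by a cycle of length at most $p+2$. Color the path by $\psi$, and use induction and Lemma \ref{Cycle}. The second outcome of Lemma \ref{Dich} is handled in the same way.

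So there is no splitting path, and we can apply Lemma \ref{Close} with peaks at distance at least five from $P$. Delete $A$, the vertices inside the pockets, and the colored peak, if any. The new boundary consists of $P'=r_1\cdots r_{p-1}$ and vertices of $B_{s+2}(C)$ with at least three colors left. If $p\leq3$, it is rooted and we use safety. Otherwise $P'$ satisfies Lemma \ref{Tame}a), because there is no splitting path. The block containing $P'$ is then colorable by that lemma and induction, with $k-1$ and $s+2$ in place of $k$ and $s$. The other blocks follow by safety.
\end{proof}

Applying the proposition to each block containing an edge of $P$, and safety to the rest, gives the following.

\begin{cor}\label{Plain}
Let $k\geq3$ and let $C$ be $(2k+100)$-safe. Suppose a connected subgraph $P$ of $C$ with at most $k$ edges satisfies T1). Then the restriction to $P$ of any coloring of $G^\circ$ extends to $G$.
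\end{cor}

\section{Removing the Root of a Ring}\label{RootSec}

Fix a vertex $t$, which marks the part of $G$ that we intend to retain. Call $C$ \emph{narrow} if some cycle of length at most $40$ in $B_{25}(C)$ surrounds $t$, and \emph{wide} otherwise. We say $G$ \emph{reduces} to a cycle $C'$, with given sublists on $C'$, if every coloring of $C'$ from these sublists extends to $\Ext(C')$.

\begin{prop}\label{Root}
Let $C$ be rooted and $2500$-safe, with $d(t,C)>2500$. Then $G$ reduces to a free induced cycle in $B_{2500}(C)\setminus V(C)$ that surrounds $t$.
\end{prop}

\begin{proof}
By safety, we may split along cut vertices and chords of the outer ring, retaining the part containing $t$. We do this at the start, so that $C$ is a chordless cycle with a root edge, and again at the end. It therefore suffices to remove a neighborhood of the hole, including $C$, so that the remaining vertices keep three colors.

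\textbf{Case 1:} $C$ is narrow.

Start with a cycle witnessing this. While a shorter cycle surrounding $t$ lies within distance $62$ of the current one, pass to it. We reach a cycle $Z$ with $B_{62}(Z)\subseteq B_{2400}(C)$. Color $\Ext(Z)$ by safety. All cycles considered below have length $|Z|$, surround $t$, and lie in $B_{61}(Z)$. By the choice of $Z$, such a cycle has no chord inside it, and the neighbors on it of any vertex inside lie on a subpath of length at most two.

Call a vertex $z$ of the current cycle a \emph{center} if a vertex inside is adjacent to $z$ and to both its neighbors on the cycle. To \emph{flip} $z$ is to replace it by that vertex. The added vertex has exactly three earlier neighbors, so it has two available colors when we color in order of addition. If we ever reach a cycle with no center, we are done. In particular we may assume $|Z|\geq5$, by short-inseparability. We flip in three phases.
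\begin{enumerate}[label=\arabic*)]
\item Flip until no vertex of $Z$ remains on the cycle.
\item Fix one vertex, and flip until no other vertex is a center.
\item Fix a vertex $b$ such that neither it nor its two neighbors is a center. Flip until no vertex other than $b$ is a center, always preferring a neighbor of $b$.
\end{enumerate}
A flip affects only its own position and the two adjacent ones. As $|Z|\geq5$, the two neighbors of $b$ are never centers simultaneously during the third phase.

At the end, only one vertex $w$ inside has three neighbors $a,b,c$ on the cycle. Say $c$ was added after $a$, and let $b,x,y$ be its earlier neighbors, where $x$ is the vertex it replaced. The vertices $x,y$ were not both added before $a$. Otherwise $x$ would be a center at the start of the third phase, or at the moment when the other neighbor of $b$ was flipped to $a$.

Take $\pi:L(w)\to L(c)$ from Observation \ref{Match}, with $M=L(w)$. When coloring, require that if $a$ gets $\alpha\in L(w)$, then neither $x$ nor $y$ gets $\pi(\alpha)$. Each of these two conditions excludes one color for the later of its two vertices, and no vertex is the later one in both. So they can be met. If $\alpha\notin L(w)$, or $b$ has color $\pi(\alpha)$, then $w$ keeps three colors whatever $c$ receives. Otherwise give $c$ the color $\pi(\alpha)$, with the same result.

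\textbf{Case 2:} $C$ is wide.

Let $xy$ be the root. A \emph{cover} is the arch of a sector that contains $t$ and whose base is a subpath of $C-\{x,y\}$. One example is the subpath of $C$ of length three centered on $xy$. Among covers of length at most four, choose $P_0$ with its base $A_0$ shortest. Next consider covers of length at most six whose sector lies in that of $P_0$ and whose base avoids the ends of $A_0$. Choose one, $P=r_0\cdots r_p$, whose sector $R$ is minimal, and let $A$ be its base. Then $p\geq5$. Also $R$ has no splitting path, since $t$ would lie in a smaller sector or inside a short cycle.

Let $K$ be obtained from $G$ by deleting the vertices and edges of $R$ not in $P$. We will color $K$ and then apply Lemma \ref{Close}. The only obstacle is that a vertex adjacent to both $r_1$ and $A$ might lose three colors, and likewise for $r_{p-1}$. We describe the remedy at $r_1$, and use the symmetric one at $r_{p-1}$. If $r_1\in V(C)$, simply leave $r_0$ uncolored and move the edge $r_0r_1$ from the arch to the base. So suppose $r_1\notin V(C)$, and let $x$ be the root vertex nearer to $r_0$ along $C\cap K$.

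By the choice of $P_0$, no path of length at most four in $K$ joins $r_0$ to a vertex of $C\cap K$ at or beyond the far end of $P_0$. Hence $d_K(r_1,r_{p-1})\geq3$. Moreover, the neighbors of $r_1$ on $C$ lie between $r_0$ and $x$, inclusive. Indeed, a 2-chord $r_0r_1z$ passing over $x$ either ends beyond $P_0$, or meets $P_0$ and can replace an initial segment of $P_0$ that is at least as long.

Let $z$ be the neighbor of $r_1$ on $C$ nearest to $x$. If $z\neq r_0$, let $H$ be the pocket with arch $r_0r_1z$. We \emph{reserve} two colors $\gamma,\gamma'\in L(r_1)$, specified below. Delete $r_1$ and $H-z$ from $K$, and remove the reserved colors from the remaining neighbors of $r_1$ other than $z$. What is left of $K$ is rooted, so we color it by safety.

If the base of $H$ has length at least two, we reserve two colors outside its set $M$, and give $r_1$ one of them not used on $z$. Then $H$ imposes no condition on $r_0$, and again we move $r_0r_1$ to the base.

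There remains the case that $z$ equals or is adjacent to $r_0$. Let $u$ be the last vertex of $R$ around $r_1$, starting from $r_0$, that has a neighbor on $A$, and let $h$ be its last such neighbor. For $\alpha\in L(r_0)$, let $V(\alpha)$ be the set of colors other than $\alpha$ for $r_1$ such that $u$ keeps three colors after some sweep from $r_0$ to $h$ starting with $\alpha$.

If $u$ has only one neighbor on $A$, then $|V(\alpha)|\geq4$. Otherwise $u$ is a peak. By G1), we can carry the three colors $\alpha$ to three distinct colors $\alpha'$ at its first hinge. We claim $|V(\alpha)|\geq n(\alpha')$. This is clear if some good pair starting with $\alpha'$ costs $u$ at most one color. If not, only the $4-n(\alpha')$ colors of $L(u)$ other than $\alpha'$ and its good partners can fail on $r_1$, apart from $\alpha$ itself.

By G2), the three sets $V(\alpha)$ are nonempty, their sizes sum to at least six, and at most one is a singleton. So some color $\gamma$ lies in two of them, say $V(\alpha_1)$ and $V(\alpha_2)$.
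\begin{itemize}
\item If $z=r_0$, take $\gamma'$ in the third set. Any color on $z$ is then served by a reserved color.
\item If $z\neq r_0$, take $\gamma'\neq\gamma$ in $V(\alpha_1)\cup V(\alpha_2)$, say in $V(\alpha_1)$. If $z$ has color $\gamma$, use $\gamma'$ on $r_1$ and $\alpha_1$ on $r_0$. Otherwise use $\gamma$ on $r_1$ and one of $\alpha_1,\alpha_2$ on $r_0$.
\end{itemize}
Carry out the corresponding sweep to $h$, and replace $r_0r_1$ by $hur_1$ in the arch. The part of $R$ cut off in this way does not contain $t$, by the choice of $P_0$. It can be colored last, by safety, with root $r_1u$.

As $C$ is wide, the modifications at the two ends do not meet. They leave a sector containing $t$, with an arch of length at most eight and no chord ending on the base. The second outcome of Lemma \ref{Dich} would put $t$ inside a short cycle, or contradict the minimality of $R$. So Lemma \ref{Close} applies, with peaks at distance at least five from the arch. Since $R$ has no splitting path, all remaining vertices keep three colors.
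\end{proof}

\section{Bridges and Soft Edges}\label{BridgeSec}

Let $H$ be a subgraph of a ringed triangulation $G$, and let $N,N'$ be facial cycles of $H$ without chords. A \emph{bridge} is a path $Q=q_0\cdots q_n$ in $H$ with $n\geq16$, of one of two kinds. Either $G$ is plane and $Q$ is a shortest $(N,N')$-path. Or $N=N'$, $2n<\mathrm{ew}(G)$, and $Q$ is a shortest path forming a noncontractible cycle with a subpath of $N$. In both cases $Q$ is a shortest path between its ends, and $d(q_i,N\cup N')=\min(i,n-i)$.

Name the two sides of $Q$ left and right. Keeping $q_1$ and $q_{n-1}$, we always normalize $Q$ as follows. The vertex $q_0$ is an extreme neighbor of $q_1$ on $N$, the leftmost unless stated otherwise, and similarly for $q_n$. For $1\leq i\leq n-3$, the vertex $q_{i+1}$ is the first neighbor of $q_i$ closer to $q_{n-1}$ that we meet when turning from $q_{i-1}$ through the left.

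\begin{lemma}\label{Bridge}
Color $q_0$ and $q_n$. Suppose the other lists on $N\cup N'$ have size at least three, and exactly $j$ of them drop to size two. Suppose also that the neighbors of $Q$ off $N\cup N'$ have 5-lists. Then the coloring extends to $Q$ and at most one neighbor on its right so that, after discarding at most two pockets and shrinking lists, every neighbor of the colored set keeps three colors, except at most $j$ vertices of $N\cup N'$ which keep two. Every coloring of what remains extends to the discarded vertices that are not on other rings.
\end{lemma}

\begin{proof}
If $q_0$ is the only neighbor of $q_1$ on $N$, color $q_1$ arbitrarily. Otherwise let $v$ be the other extreme neighbor, and discard the pocket with arch $q_0q_1v$, apart from the arch itself. Choose three colors of $L(v)$, avoiding the color of $q_0$ if possible, and give $q_1$ a color that is none of these four.

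If the neighbor of $q_0$ on the base of the pocket keeps three colors, then each chosen color for $v$ extends to the pocket, by Theorem \ref{Tho} with root $q_1v$. If not, at least two of them extend. To see this, apply Theorem \ref{Tho} with root $q_0q_1$, giving $v$ the color of $q_1$ and any two chosen colors as its list. In that case $v$ replaces the discarded vertex in the count of $j$. Treat $q_{n-1}$ likewise.

A \emph{tripod at $i$} is a vertex adjacent to $q_{i-1},q_i,q_{i+1}$. Only tripods have three neighbors on $Q$. Each lies on one side of $Q$, and by short-inseparability there is at most one at each position. By the normalization, tripods at positions $2,\dots,n-2$ lie on the right. Hence no two consecutive positions in this range have tripods, as they would be the same vertex.

Once $q_{i-1}$ and $q_i$ are colored, $q_{i+1}$ has four available colors, so we can color it so that the tripod at $i$ keeps three. In this way we color from both ends up to tripod-free positions $i_0\leq3$ and $i_1\geq n-3$. The tripod-free positions divide the part in between into \emph{links} of length one or two. For a link of length two with tripod $w$, match the lists of its ends by Observation \ref{Match}, with $M=L(w)$. Any matched pair lets $w$ keep three colors, whatever the color in the middle.

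If two links have length one, take two with no other such link between them, and color up to them from both ends. The matchings give five ways to color the part between them. Each of the two links excludes at most one, so we are done.

Otherwise, since $i_1-i_0\geq10$, there are three consecutive links of length two, with tripods $w_{i-2},w_i,w_{i+2}$. Color from both ends up to $q_{i-1}$ and $q_{i+1}$, and then color $q_i$ and $w_i$. No uncolored vertex is adjacent to both $q_i$ and $w_i$, since that edge already lies in two facial triangles. So an uncolored neighbor of $w_i$ with three colored neighbors is a tripod at $i-1$ or $i+1$ for the shortest path through $w_i$, say at $i-1$. It then lies on the right of the edge $q_{i-2}q_{i-1}$, so it is $w_{i-2}$. But $q_{i-3}w_{i-2}w_iq_{i+1}$ would be a shortcut.
\end{proof}

Call an edge $uu'$ \emph{soft at $u$} if $u$ can be colored so that $u'$ keeps three colors. A soft edge at each end of a bridge gives $j\leq2$. The next two lemmas produce soft edges. In both, $G$ is plane, its outer ring $C$ is a free induced cycle, and $d(t,C)\geq400$. For a cycle $Z$ surrounding $t$, let $N(Z)$ be the innermost cycle surrounding $t$ whose vertices are neighbors of $Z$ lying inside $Z$.

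\begin{lemma}\label{SoftWide}
Let $C$ be $200$-safe. Let $E$ be either one edge of $N(C)$, where $C$ is wide, or two edges of $N(C)$ at distance at least $100$. Then $G$ reduces to $N(C)$, with lists in which the edges of $E$ are soft at both ends. Every vertex of $N(C)$ keeps three colors, apart from at most two precolored vertices at distance at least five from $E$.
\end{lemma}

\begin{proof}
Define peaks and hinges around all of $C$, taking pockets on the side away from $t$. For $uu'\in E$, let $P$ be the 3-chord of $C$ with middle edge $uu'$ whose side containing $t$ is smallest. (If its ends coincide, split that vertex in two.) We first sweep the hinges on the other side of $P$.

If $u$ or $u'$ has only one neighbor on $C$, it keeps four colors, and any sweep will do. Otherwise both are peaks. By G2), give the first hinge of $u'$ a color $\alpha$ with $n(\alpha)\geq2$, and sweep backwards past $u$. We can now color the last hinge of $u'$ so that $u'$ keeps four colors, or so that its remaining list differs from that of $u$. In each case $uu'$ is soft at both ends.

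If $E$ is one edge, apply Lemma \ref{Dich} to the sector with arch $P$ containing $t$. The interior of $N(C)$ is incident with $uu'$ and contains no vertex of $B_1(C)$, so $t$ lies in none of the small sectors there. As $C$ is wide, the first outcome holds, and Lemma \ref{Close} finishes the proof.

If $E$ has two edges, two subpaths of $C$ remain. No 2-chord or 3-chord between the two arches joins these subpaths, since it would cut an edge of $E$ off from $t$. For each subpath, the path $O$ from the proof of Lemma \ref{Dich} has a vertex at distance at least $45$ from $E$. That proof gives two isolated peaks far from $E$, and we apply Lemma \ref{Close} to each subpath.
\end{proof}

When using this lemma we delete the precolored vertices. Their neighbors keep three colors, and none of them is adjacent to a bridge starting on $E$, so Lemma \ref{Bridge} is unaffected.

\begin{lemma}\label{SoftNarrow}
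Let $Z_0$ be a cycle of length at most $40$ surrounding $t$, with $d(C,Z_0)\geq20$. Suppose $V(Z_0)\subseteq B_r(C)$, and that $B_{r+100}(C)$ contains neither $t$ nor a vertex of another ring. Then some cycle $Z$ in $B_{60}(Z_0)$ of length at most $40$ surrounds $t$ and has the following property. For each vertex $u$ of $N(Z)$, there is a coloring of $\Ext(Z)^\circ$ under which every vertex inside $Z$ other than $u$ keeps three colors, and one of the two edges of $N(Z)$ at $u$ is soft at $u$.
\end{lemma}

\begin{proof}
We may assume $Z_0$ is induced. Among cycles in $\Int(Z_0)$ surrounding $t$, choose $Z$ to minimize $|Z|+d(Z,Z_0)$, and then $\Int(Z)$. Let $a,b,c$ be as in Observation \ref{Split}, with $X=V(Z_0)$. Every vertex inside $Z$ has as its neighbors on $Z$ at most two consecutive vertices, except possibly one vertex $w$ adjacent to $a,b,c$. If $w$ exists, it is the only neighbor of $b$ inside $Z$. In that case $ac$ is not an edge, so $Z$ is induced.

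Choose a neighbor $u'\neq w$ of $u$ on $N(Z)$. If $u'$ has only one neighbor on $Z$, then $uu'$ is automatically soft. Otherwise we force this by modifying $\Ext(Z)$.
\begin{itemize}
\item If there is a color $\alpha\in L(u)\setminus L(u')$, remove it from the vertices of $Z$ adjacent to $u$ but not to $u'$.
\item If $L(u)=L(u')$, take a neighbor $z$ of $u'$ on $Z$ not adjacent to $u$, outside $\{a,c\}$ if possible. Join $z$, inside $Z$, to all neighbors of $u$ on $Z$.
\end{itemize}
After coloring the modified graph, either $u'$ keeps four colors, or $u$ can take $\alpha$ or the color of $z$ at no cost to $u'$.

If $w$ exists and $w\neq u$, we must also protect $w$. Since $|L(a)|+|L(c)|-|L(w)|=5$, at least three colors lie in $L(a)\cap L(c)$ or in $(L(a)\cup L(c))\setminus L(w)$. Choose such a color $\kappa\neq\alpha$. Use it on those of $a,c$ whose lists contain it, and delete them. Then $w$ will keep three colors. This coloring is proper, because $|Z|\geq5$ and the choice of $z$ ensure that we did not join $a$ to $c$. No added edge ends at $b$, so all changed lists lie on one face $f$.

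If no list has changed, Theorem \ref{Tho} finishes the proof. Otherwise all lists on $f$ have size at least four, except at most one of size three. Indeed, if two vertices lost both $\alpha$ and $\kappa$, they would form all of $Z$ together with $a,b,c$. Both would be nonadjacent to $u'$, leaving no two consecutive neighbors for $u'$.

Set aside the parts behind cut vertices and chords of $f$, to be colored last by Theorem \ref{Tho}. Take a bridge from $C$ to the cycle now bounding $f$. If edges were added, then all their ends lie on $f$, except possibly one end $z^*\neq z$, which has two neighbors on $f$. In that case take $q_{n-1}=z^*$ if possible, and then take $q_n\neq z$. Thus no added edge lies on the bridge or at a tripod, and Lemma \ref{Bridge} applies.

Color $q_n$ so that the exceptional vertex on $f$, if different from $q_n$, keeps three colors. Only the two neighbors of $q_0$ on $C$ can drop to two colors, so $j\leq2$. Lemma \ref{Bridge} and Theorem \ref{Two} give the required coloring.
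\end{proof}

\section{The Planar Case}\label{PlaneSec}

\begin{theorem}\label{Rooted}
Let $d_0=110000$, and let $G$ be a ringed triangulation of the plane with all rings rooted. Suppose the outer ring is at distance at least $d_0$ from the others, which are at distance at least $5d_0$ from each other. Then $G$ is colorable.
\end{theorem}

\begin{proof}
Take a counterexample with the fewest rings, and then the fewest vertices. It is connected. If a ring has a cut vertex or a chord, we color the side containing its root and then the other side. (For a side not containing the outer ring, we make its part of the split ring outer.) So all rings are chordless cycles.

Let $C$ be the outer ring. We may assume its root is an edge, and we let $v$ be next to the root on $C$. Peeling $v$ does not give a smaller counterexample, so $d(v,F)=d_0$ for some other ring $F$.

\begin{claim}\label{Steer}
It suffices to color a subgraph containing $F$ whose outer ring $C'$ is rooted and has all its vertices at distances between $d_0-5$ and $d_0+4$ from $F$.
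\end{claim}

\begin{claimproof}
Call a vertex \emph{far} if its distance from $F$ in $G$ exceeds $d_0+4$. Some cycle at distance $d_0-1$ from $F$ separates $F$ from $C$, and it contains a neighbor of $v$. Let $W$ consist of $v$ and this cycle, and let $I$ be $C$ minus $v$ and the root. We repeatedly peel vertices and split along chords, retaining the part containing $F$. The set $W$ only shrinks, and we maintain the following.
\begin{enumerate}[label=\alph*)]
\item $W$ and the root together induce a connected graph.
\item $I$ is a subpath of the outer ring that avoids $W$ and the root and contains all far vertices of that ring.
\item $W$ separates $F$ from $I$.
\end{enumerate}
We stop when the outer ring has no far vertex. Until then $W\neq\varnothing$, so by a) every new ring vertex is within distance four of the original $W$. In particular, no new ring vertex is far. Each discarded part has fewer rings and satisfies the distance conditions, so it is colorable from any root.

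If the outer ring has a chord, split along it. When the root is on the discarded side, color that side first and make the chord the root. Restrict $W$ and $I$ to the retained side, using the chord to keep them connected, and remove the new root from $I$. This preserves a)--c).

Otherwise let $S\subseteq W$ be a minimal set separating $F$ from $I$. Adding a vertex in each hole shows that $S$ induces either a cycle or a path with only its ends on the outer ring. Let $x',y'$ be the two neighbors of the root on the ring. If both lie in $S$, then $S-x'$ is connected, so we peel $x'$ and replace $W$ by $S-x'$. If not, replace $W$ by $S$ together with a shortest path in $W$ linking it to the root. We can choose this set to miss one of $x',y'$, and we peel that vertex. If the peeled vertex lies in $I$, it is an end of $I$ and is not far.
\end{claimproof}

By minimality, Corollary \ref{Plain} has the following consequence. It applies to every ringed triangulation built below that has fewer rings than $G$ and whose outer ring lies in $B_{170000}(F)$.
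\begin{quote}
$(\dagger)$ If T1) holds on the outer ring with $|E(P)|\leq120000$, then a coloring of $P$ extends as soon as it extends with the other rings deleted.
\end{quote}
Indeed, that ring is $240100$-safe, since $5d_0-170000-240100\geq d_0$.

We now prepare $C'$ and $F$ separately. For either of them, choose a cycle at distance $53000$ from it that separates it from the other, and cap the far side, with central vertex $t$. The two chosen cycles are disjoint. Each capped graph has fewer rings than $G$, and by minimality the ring being prepared, drawn as the outer ring, is $60000$-safe.

Apply Proposition \ref{Root} $21$ times, obtaining nested disjoint free cycles $C_1,\dots,C_{21}$. If $C_{21}$ is wide, we call this end \emph{wide} and put $N=N(C_{21})$. Otherwise we call it \emph{narrow}, apply Lemma \ref{SoftNarrow} in $\Int(C_1)$, and put $N=N(Z)$. The colorings of $Z$ supplied by that lemma extend to all of $\Ext(Z)$. To see this, cut the annulus between $C_1$ and $Z$ open along a shortest path, and apply $(\dagger)$ with $P$ consisting of $Z$ and both copies of the path.

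Remove the caps and take a bridge $Q$ between the two cycles $N$. At a wide end, use Lemma \ref{SoftWide} to make soft the edge of $N$ on the left of $Q$. At a narrow end, use Lemma \ref{SoftNarrow} with $u$ the end of $Q$. Then Lemma \ref{Bridge} applies with $j\leq2$. By Theorem \ref{Two}, the part between the two cycles $N$ has a coloring once the other rings are deleted. At a narrow end, Theorem \ref{Tho} extends it to the vertices between $N$ and $Z$, again omitting other rings.

It remains to restore the other rings. At each narrow end, prolong $Q$ by an edge to $Z$ and discard the exterior of $Z$. At each wide end, discard the exterior of $N$. Let $P$ consist of the prolonged path and these cycles $Z$, with their colors fixed. Delete all edges leaving the prolonged path on the left, removing the corresponding colors from their other ends.

The two holes merge, and every vertex of the new ring outside $P$ keeps three colors. At a wide end this uses the soft edge. At a narrow end it holds because all vertices inside $Z$ start with 5-lists. Now $(\dagger)$ gives a coloring, which extends to $G$, a contradiction.
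\end{proof}

\begin{cor}\label{PlaneTame}
Theorem \ref{Main} holds for $g=0$.
\end{cor}

\begin{proof}
Put $\rho=2k+100$, so that $5d_0+2\rho\leq10k$. We prove colorability whenever any two rings are at distance at least $5d_0$, plus $\rho$ for each of the two that is not rooted. We induct on the number of rings that are not rooted, starting from Theorem \ref{Rooted}. Draw one such ring as the outer ring. It is $\rho$-safe by induction, and $G^\circ$ is colorable by T2), so Corollary \ref{Plain} applies.
\end{proof}

\section{Completing the Proof of Theorem \ref{Mosaic}}\label{LastSec}

\begin{proof}[Proof of Theorem \ref{Main}]
We induct on $g$. By Corollary \ref{PlaneTame}, assume $g\geq1$, and put $\lambda=10k\cdot5^g$. All components of $G$ but one lie in discs, so we may assume that $G$ is a 2-cell embedding. Form $\widehat G$ by adding a vertex in each hole, joined to every corner of the hole. The \emph{zone} of a ring $C$ consists of this vertex and $B_{\lambda/4}(C)$. An edge is \emph{heavy} unless both its ends lie in one zone.

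Every noncontractible cycle of $\widehat G$ has at least $\lambda/2-1$ consecutive heavy edges. This is clear if it meets no zone or two zones. If it meets exactly one, cut it at its vertices in that zone and join these to the hole by shortest paths. One of the resulting closed walks is noncontractible, and the face-width gives the bound.

Choose a noncontractible cycle $\Gamma$ with the fewest heavy edges. Each zone lies in a disc, and by rerouting along the boundaries of the zones we may assume that $\Gamma$ is at distance at least $\lambda/4-1$ from every ring. Let $J$ be a subpath of $\Gamma$ with $10^4$ heavy edges and no others, and let $W$ be the complementary subpath. The minimality of $\Gamma$ has two consequences.
\begin{enumerate}[label=\alph*)]
\item Every path of length less than $\lambda/4-1$ with ends on $\Gamma$ is homotopic to one of the two arcs of $\Gamma$ between its ends. Indeed, one of the two closed walks it forms has fewer heavy edges than $\Gamma$.
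\item Every path of length less than $10^4$ with ends on $W$ is homotopic to the arc in $W$.
\end{enumerate}
By a), $B_{\lambda/9}(\Gamma)$ lies in an annulus or M\"obius band with core $\Gamma$, unless the surface is the projective plane. By b), $B_{4000}(W)$ lies in a disc $\Delta$.

Declare a face at one end of $W$ to be a new hole, with a root edge at that end. As in Claim \ref{Steer}, we peel vertices and split along chords, now retaining the side that is not a disc. We never peel a vertex of a chosen shortest path, among the remaining vertices of $W$, from the root to the other end of $W$. We stop when that end lies on the new ring or has been discarded. The new ring $C$ stays in $B_4(W)$, and the discarded parts are colorable by Corollary \ref{PlaneTame}.

Temporarily cap an induced cycle at distance $3000$ from $C$ that bounds a disc containing the hole. In the resulting plane graph, $C$ is $3000$-safe by Corollary \ref{PlaneTame}. Proposition \ref{Root} gives a free cycle $C'$. Put $N=N(C')$, so that $V(N)\subseteq B_{2505}(W)$, and remove the cap.

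Both ends of $J$ lie in the closed disc bounded by $N$, which is contained in $\Delta$. So some subpath of $J$ forms a noncontractible cycle with a subpath of $N$. Let $Q$ be a shortest path with this property. By b), we have $4990\leq|Q|\leq10^4$, so $Q$ is a bridge. Its ends are far apart also in the capped graph, because the edge-width is large. Use Lemma \ref{SoftWide} to make soft the edge of $N$ on the left at each end of $Q$, and color $Q$ by Lemma \ref{Bridge}. Fix the colors on $Q$, and delete the edges leaving $Q$ on the left, removing the corresponding colors from their other ends.

The hole now contains a simple closed curve which, by a), is homotopic to $\Gamma$. Cut the surface along this curve and close the cuts with discs. We obtain one or two surfaces of smaller genus, with one or two new rings in $B_{10^4}(\Gamma)$. The new ring containing $Q$ is $10^4$-tame, by Lemma \ref{Bridge} and Theorem \ref{Two}. The other, if there is one, is free.

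The new rings are at distance at least $\lambda/4-1-10^4$ from the old ones. A path between two new rings, or a noncontractible curve through a new hole, must leave $B_{\lambda/9}(\Gamma)$ and return, so it passes through at least $2(\lambda/9-10^4)$ vertices. (For the projective plane there is one new ring, on a sphere, and nothing to check.) Both bounds exceed $\lambda/5$. Induction now gives a coloring, which extends to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mosaic}]
Given a mosaic, fix a coloring of each $P_C$, and designate as a hole one face bounded by each $C\in\mathcal C$. Put $k=\max(\Nmo,10^5)$. By M2), M3) and Lemma \ref{Tame}, whose proof does not use triangulation, every ring is $k$-tame.

We may delete any $P_C$ that is a component of $G$. Every remaining vertex of $P_C$ is within distance $\Nmo$ of $w(C)$. By M4) and M5), the distances between rings and the face-width are therefore at least
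\[
2.1\beta\cdot6^{g-1}=35\Nmo^2\cdot 6^g\geq10k\cdot5^g.
\]
So Theorem \ref{Main} applies if every face other than the holes is a triangle.

Suppose some such face has a boundary $H$ that is not a triangle. If $H\in\mathcal C$, then two faces have the same boundary, so $G=H$ and T2) gives a coloring. Otherwise $G[V(H)]$ is chordal and has all its vertices on this face. Its other faces are then triangles, and by short-inseparability they contain no vertices. So $g=0$, the graph $G$ is outerplanar, and every ring is a triangle. Color the rings and delete them. Every other vertex keeps three colors, and outerplanar graphs are 2-degenerate, so $G$ is colorable.
\end{proof}

\end{document}
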